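# Synthesis modulo Bisimilarity for Distributed Transition Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distributed transition system consists of sequential processes that synchronise on shared actions. The synthesis problem modulo bisimilarity, raised by Castellani, Mukund and Thiagarajan in 1999, asks whether a given finite transition system is bisimilar to a distributed one. It had been solved only for deterministic implementations. We prove that it is undecidable for three processes over a fixed alphabet, both for synchronised products and for Zielonka's asynchronous automata. We also prove that it is decidable for products of two processes. The reductions hide a tiling in structure that an implementation must provide but a bisimulation need not match.

## 1 Introduction

A concurrent system is often specified by one global transition system, but has to be built from processes that each take part in only some of its actions. There are two classical models of such implementations. In a *synchronised product*, every participant of an action chooses its next state on its own. In an *asynchronous automaton* [17], the participants choose their next states jointly. The *synthesis problem* asks whether a finite specification is equivalent to a system of the chosen kind.

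For isomorphism and language equivalence, characterisations and decision procedures are known [4, 10, 13, 17]. Isomorphism forbids an implementation to have more states than its specification, and language equivalence ignores branching. Castellani, Mukund and Thiagarajan [4] therefore posed the problem modulo bisimilarity, and solved it for deterministic products. The nondeterministic case is left open there and in Mukund's survey [14], which covers both models. The results of Heljanko and Ştefănescu [10] on bisimilarity also concern deterministic implementations. We know of no later solution. This paper shows that the problem is undecidable in both models.

**Separating operations on paths.** A related idea appears in work of Zouari, van Glabbeek and Ziemiański [18]. Working with higher-dimensional automata, they break the exchange of independent actions into elementary operations on paths. Most of these have a uniquely determined result, but one, *subsumption*, depends on which higher-dimensional cells are present. They treat each operation, along with path extension and restriction, as a separate clause that a bisimulation may or may not satisfy. Their separating examples contain structure that can be reached only by alternating several operations.

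Our reductions can be described in similar terms. Strong bisimilarity matches path extensions only. A distributed implementation must also provide the squares along which independent steps are exchanged, and these squares must fit together. We construct specifications in which fitting them together amounts to tiling the plane, although extensions reveal nothing about the tiling. This resembles the separating examples of [18], which does not consider synthesis, but we use none of its theorems.

**Hiding a solution.** Several problems about distributed controllers are undecidable [7, 15, 16]. In these problems a solution may be any strategy that meets a requirement, and different solutions may behave differently. Here the behaviour is prescribed completely. A reduction must therefore write down the exact behaviour of a solution without knowing that solution.

To do so we borrow two devices from interactive proofs. One is to question two separate provers, about a constraint and about one of its variables [1, 5]. The other is to conceal a 3-colouring by permuting the colours [8]. The scheduler in Section 6, which gives related inputs to two processes, follows Pnueli and Rosner [15].

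The closest predecessor of our result on asynchronous automata is in modal logic. Hirsch, Hodkinson and Kurucz [11] reduce representability of finite relation algebras to the question whether a finite frame is a p-morphic image of a product of three frames. Their factors may have to be infinite, whereas synthesis asks for finite processes.

**Contributions**

- Synthesis of products modulo bisimilarity is decidable for two processes (Theorem 4.2).
- It is undecidable for three processes over a fixed alphabet (Theorem 6.4).
- Synthesis of asynchronous automata modulo bisimilarity is undecidable for three processes and four actions (Theorem 7.5).
- In both models, some finite specifications have only infinite implementations, and the size of a smallest finite implementation has no computable bound (Corollary 7.6).

We do not settle the special case of asynchronous automata with two processes.

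**Organisation of the paper.** Section 2 defines the two models, and Section 3 describes their paths. Section 4 gives the decision procedure. Section 5 recalls the tiling problems, which are reduced to synthesis of products in Section 6 and to synthesis of asynchronous automata in Section 7.

## 2 Distributed transition systems

A *transition system* over a finite alphabet $\Sigma$ has a set of states, an initial state, and transitions $s\xrightarrow{a}s'$ with $a\in\Sigma$. A *trace* of a state is the sequence of labels along a finite path from it. Reachability refers to the initial state unless another state is named.

**Definition 2.1 (Bisimilarity).** A *bisimulation* is a relation $\mathfrak R$ on states such that, whenever $s\mathrel{\mathfrak R}t$:

1. each $s\xrightarrow{a}s'$ is matched by some $t\xrightarrow{a}t'$ with $s'\mathrel{\mathfrak R}t'$;
2. each $t\xrightarrow{a}t'$ is matched by some $s\xrightarrow{a}s'$ with $s'\mathrel{\mathfrak R}t'$.

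We write $s\sim t$ if some bisimulation relates $s$ and $t$. Two systems are *bisimilar* if their initial states are.

A *distributed alphabet* with $n$ processes assigns a nonempty set $\mathrm{loc}(a)\subseteq\{1,\dots,n\}$ to each $a\in\Sigma$. An action is *local* if it has one participant and *global* if it has $n$. Two actions are *independent* if they have no common participant. We put $\Sigma_i=\{a\mid i\in\mathrm{loc}(a)\}$ and write $w|_i$ for the projection of a word $w$ to $\Sigma_i$.

**Definition 2.2 (Asynchronous automata and products).** An *asynchronous automaton* consists of

- a set $L_i$ of local states, with an initial element, for each process $i$;
- a binary relation $\Delta_a$ on $\prod_{i\in\mathrm{loc}(a)}L_i$ for each action $a$.

It is a transition system on $L_1\times\dots\times L_n$. An $a$-transition changes the coordinates in $\mathrm{loc}(a)$ according to $\Delta_a$ and keeps the others.

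Given transition systems $P_i$ over $\Sigma_i$, their *product* $P_1\|\cdots\|P_n$ is the asynchronous automaton in which $\Delta_a$ lets each participant $i$ take any $a$-transition of $P_i$.

**Definition 2.3 (Synthesis).** A *specification* is a finite transition system. An *implementation* of it is a bisimilar product or asynchronous automaton, according to the model under discussion. The *synthesis problem* asks whether a given specification has a finite implementation. Its *unrestricted variant* allows infinite sets of local states.

## 3 Paths in distributed systems

A path can be *extended* by further transitions or *restricted* to a prefix. In an asynchronous automaton, two consecutive steps with independent actions can also be *exchanged*, with every process making the same local moves as before.

In the terms of [18], where $a^+$ and $a^-$ are the start and end of $a$, an exchange factors as

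$$a^+a^-b^+b^-\ \sqsubseteq\ a^+b^+a^-b^-\ \leftrightarrows\ b^+a^+b^-a^-\ \sqsupseteq\ b^+b^-a^+a^- .$$

The first step is a subsumption, which selects a square. The remaining steps are then determined. A specification has no squares, so making this selection is part of the task of an implementation.

The next two lemmas describe the resulting structure in each model.

**Lemma 3.1.** In a product, $(p'_1,\dots,p'_n)$ is reachable from $(p_1,\dots,p_n)$ by $w$ iff each $p'_i$ is reachable from $p_i$ by $w|_i$.

*Proof.* For one action this is Definition 2.2. The general case follows by induction on $w$. ∎

Let $\Sigma_{\mathrm{aa}}=\{a_1,a_2,a_3,c\}$ be the alphabet with three processes in which $a_i$ is local to process $i$ and $c$ is global.

**Definition 3.2 (Frames and covers).** A *frame* is a finite transition system $F$ over $\{a_1,a_2,a_3\}$.

Let $G_1,G_2,G_3$ be rooted directed graphs in which every vertex is reachable from the root. An *$i$-successor* of a triple of vertices is obtained by moving its $i$-th coordinate along an edge. A map $h\colon G_1\times G_2\times G_3\to F$ is a *cover* if

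1. it sends the triple of roots to the initial state;
2. for every triple $p$ and every $i$, it maps the set of $i$-successors of $p$ onto the set of $a_i$-successors of $h(p)$.

The cover is *finite* if the three graphs are.

Let $s_1,\dots,s_r$ be the states of $F$. The specification $\widehat F$ over $\Sigma_{\mathrm{aa}}$ extends $F$ by new states $0,\dots,r$ and transitions $s_k\xrightarrow{c}k\xrightarrow{c}k-1$ for $1\le k\le r$.

**Lemma 3.3.** $\widehat F$ is bisimilar to a (finite) asynchronous automaton iff $F$ has a (finite) cover.

*Proof.* ($\Rightarrow$) The states $s_k$ are pairwise non-bisimilar, since the longest trace of $s_k$ in $c^*$ has length $k+1$. Let $G_i$ be the graph of $\Delta_{a_i}$, restricted to the vertices reachable from the initial local state.

Each triple $p\in G_1\times G_2\times G_3$ is reachable by a word without $c$. It is therefore bisimilar to exactly one $s_k$, which we call $h(p)$. Condition 1 is immediate. Condition 2 follows from $p\sim h(p)$ and the same uniqueness.

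($\Leftarrow$) Take $L_i=G_i\sqcup\{0,\dots,r\}$, with the root as initial state, and let $\Delta_{a_i}$ be the edge relation of $G_i$. Let $\Delta_c$ lead from $p$ to $(k,k,k)$ when $h(p)=s_k$, and from $(k,k,k)$ to $(k-1,k-1,k-1)$ when $k\geq1$. The pairs $(p,h(p))$ and $((k,k,k),k)$ form a bisimulation. ∎

## 4 Products of two processes

Let $\sim_0$ relate all states. Put $s\sim_{j+1}t$ if each transition of either state is matched by an equally labelled transition of the other, with targets related by $\sim_j$. These equivalences form a decreasing chain and contain $\sim$.

The relation $\sim_j$ has at most $N_j$ classes, where $N_0=1$ and $N_{j+1}=2^{|\Sigma|N_j}$. By induction on $j$, it is preserved by products:

$$p_i\sim_j p_i'\text{ for all }i\quad\Longrightarrow\quad(p_1,\dots,p_n)\sim_j(p'_1,\dots,p'_n).\tag{1}$$

The following criterion is known; see Jančar, Kučera and Mayr [12].

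**Lemma 4.1.** Let $S$ have $k$ states. Suppose that the initial states of $P$ and $S$ are related by $\sim_k$, and that every reachable state of $P$ is related by $\sim_k$ to a state of $S$. Then $P\sim S$.

*Proof.* A partition of $k$ states can be properly refined at most $k-1$ times, so $\sim_{k-1}$ and $\sim_k$ agree on $S$.

Let $p$ be reachable and $p\sim_k s$. Any transition of $p$ or $s$ has a match, with targets $p'\sim_{k-1}s'$. By assumption $p'\sim_k s''$ for some state $s''$ of $S$. Then $s'\sim_{k-1}s''$, hence $s'\sim_k s''$, and so $p'\sim_k s'$. Thus these pairs $(p,s)$ form a bisimulation. ∎

**Theorem 4.2.** Synthesis of products is decidable for distributed alphabets in which every action is local or global. In particular, it is decidable for two processes. Over these alphabets, every specification with a product implementation has a finite one.

*Proof.* Let $S$ have $k$ states, and suppose that $P=P_1\|\cdots\|P_n\sim S$, where the $P_i$ may be infinite. We construct an implementation of bounded size. The *type* of a state is its $\sim_k$-class.

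For a word $w$ of global actions, let $R_i(w)$ be the set of states of $P_i$ reachable by a word whose global actions spell $w$. Every tuple in $R_1(w)\times\dots\times R_n(w)$ is reachable in $P$, because the local actions between consecutive global ones can be interleaved freely.

The *profile* of $w$ is $\theta=(\theta_1,\dots,\theta_n)$, where $\theta_i$ is the set of types occurring in $R_i(w)$. For each profile $\theta$ that occurs, fix a word $w_\theta$ having it. For each $t\in\theta_i$, fix a state $p_i(\theta,t)\in R_i(w_\theta)$ of type $t$. Let $\theta\cdot a$ be the profile of $w_\theta a$ if $a$ is global, and $\theta$ otherwise.

Define $P'_i$ as follows.

- Its states are the pairs $(\theta,t)$ with $t\in\theta_i$.
- Its initial state consists of the profile of the empty word and the type of the initial state of $P_i$.
- It has a transition $(\theta,t)\xrightarrow{a}(\theta\cdot a,t')$ whenever $p_i(\theta,t)$ has an $a$-successor of type $t'$.

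In the last clause, the successor lies in $R_i(w_\theta a)$ or $R_i(w_\theta)$, according to whether $a$ is global. So the target is indeed a state of $P_i'$.

We claim that $(\theta,t)\sim_j p_i(\theta,t)$ for all $j\le k$. This is trivial for $j=0$. For the induction step, the transitions of $(\theta,t)$ are exactly those obtained from transitions $p_i(\theta,t)\xrightarrow{a}p'$. If $p'$ has type $t'$, then
$$(\theta\cdot a,t')\sim_j p_i(\theta\cdot a,t')\sim_k p',$$
which gives the required match. Hence $(\theta,t)$ has type $t$.

Let $P'=P'_1\|\cdots\|P'_n$. In a reachable state of $P'$, all processes hold the same profile $\theta$. By (1), this state is related by $\sim_k$ to a tuple in $\prod_iR_i(w_\theta)$. That tuple is reachable in $P$, and so is bisimilar to a state of $S$. The initial states of $P'$ and $P$ are also related by $\sim_k$. Lemma 4.1 gives $P'\sim S$.

Each $P'_i$ has at most $N_k2^{nN_k}$ states. It therefore suffices to test the finitely many products within this bound for bisimilarity with $S$. ∎

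## 5 Tilings

A *tile set* is a finite set $T$ of unit squares with labelled sides. A *tiling* is a map $\tau\colon\mathbb N^2\to T$ in which neighbouring tiles agree on their common side.

Put $e_1=(1,0)$ and $e_2=(0,1)$. A map on $\mathbb N^2$ is *periodic* if it is invariant under translation by $Ne_1$ and $Ne_2$ for some $N\ge1$. We always take the period $N$ even. A map $f$ is *eventually periodic* if $z\mapsto f(z+(M,M))$ is periodic for some $M$. A tile set with an eventually periodic tiling thus has a periodic one.

**Theorem 5.1 (Berger [2]; Gurevich and Koryakov [9]).** It is undecidable whether a tile set has a tiling, and undecidable whether it has a periodic tiling. Some tile sets have a tiling but no periodic one.

These results are usually stated for $\mathbb Z^2$. The versions above are equivalent, by compactness and by periodic extension.

A *counter domain* $Z$ is either $\mathbb N$ or $\mathbb Z_N$ with $N$ even. We regard a map of period $N$ as a map on $\mathbb Z_N^2$. For $z\in Z^2$, we write $\bar z\in\mathbb Z_2^2$ for its reduction modulo 2.

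## 6 Products of three processes

For families of sets $\mathcal A$ and $\mathcal B$, put
$$\mathcal A\sqcap\mathcal B=\{A\cap B\mid A\in\mathcal A,\ B\in\mathcal B\}.$$
This is what remains visible when two processes each choose a set of possible continuations and then have to synchronise.

**Example 6.1.** For $t\in\{1,2\}$, let
$$\mathcal A_t=\{\{1\},\{2\},\{t,*\}\},\qquad \mathcal B_t=\{\{1\},\{2\},\{3-t,*\}\}.$$
Then $\mathcal A_t\sqcap\mathcal B_t=\{\emptyset,\{1\},\{2\},\{*\}\}$ for both values of $t$, whereas $\mathcal A_1\sqcap\mathcal B_2$ contains $\{1,*\}$. So one can require two processes to agree on $t$ without saying what $t$ is.

In the reduction, process 1 holds a tile, process 2 holds a $2\times2$ square of tiles, and process 3 tells them their positions. The alphabet $\Sigma_{\mathrm{pr}}$ is as follows.

| Actions | $x_1,y_1,f_1$ | $x_2,y_2,f_2$ | $b_1$ | $b_2$ | $c,d$ |
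|---|---|---|---|---|---|
| Participants | $1,3$ | $2,3$ | $1$ | $2$ | $1,2$ |

Fix a tile set $T$. Let $U_0=T\times\mathbb Z_2^2$, and enumerate $U=U_0\sqcup\{*\}$ as $u_0,\dots,u_k$. For $\pi\in\mathbb Z_2^2$, a *$\pi$-window* is a set
$$\{(t_\delta,\pi+\delta)\mid\delta\in\{0,1\}^2\}$$
such that the tiles $t_\delta$ form a correctly tiled $2\times2$ square. Put
$$\mathcal T(\pi)=\{\{(t,\pi)\}\mid t\in T\},\qquad
\mathcal N(\pi)=\{U_0\setminus W\mid W\text{ is a }\pi\text{-window}\}.$$

Let $Z$ be a counter domain, and let $\mathcal F$ assign a family of subsets of $U$ to each $z\in Z^2$. For $i\in\{1,2\}$, the process $P_i[\mathcal F]$ has initial state $(0,0)\in Z^2$ and the following transitions, where $z\in Z^2$, $A\subseteq U$ and $0\le j\le k$:

$$
\begin{gathered}
z\xrightarrow{x_i}z+e_1,\qquad z\xrightarrow{y_i}z+e_2,\qquad z\xrightarrow{f_i}\mathsf{ready}_z\xrightarrow{b_i}\mathsf{blank},\\
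\mathsf{ready}_z\xrightarrow{c}\langle A,0\rangle\ \text{ if }A\in\mathcal F(z),\qquad \mathsf{blank}\xrightarrow{c}\langle U_0,0\rangle,\\
\langle A,j\rangle\xrightarrow{c}\langle A,j+1\rangle\ \text{ if }j<k,\qquad \langle A,j\rangle\xrightarrow{d}\langle A,j\rangle\ \text{ if }u_j\in A.
\end{gathered}
$$

For $z=(m,n)\in\mathbb N^2$ and $\delta\in\{0,1\}^2$, let
$$w(z,\delta)=(x_1x_2)^m\,x_1^{\delta_1}\,(y_1y_2)^n\,y_1^{\delta_2}\,f_1f_2 .$$
This word sends process 1 to position $z+\delta$ and process 2 to position $z$. These words form a regular language. Let $C$ be a finite deterministic transition system whose traces are exactly their prefixes.

**Definition 6.2.** The specification $S_T$ is obtained from $P_1[\mathcal T]\,\|\,P_2[\mathcal N]\,\|\,C$, with counter domain $\mathbb Z_2$, by adding the transitions
$$(\mathsf{ready}_{\pi'},\mathsf{ready}_\pi,r)\xrightarrow{c}(\langle\{*\},0\rangle,\langle\{*\},0\rangle,r)$$
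for all $\pi,\pi'\in\mathbb Z_2^2$ and all states $r$ of $C$.

**Proposition 6.3.** $S_T$ is bisimilar to a product iff $T$ has a tiling. It is bisimilar to a finite product iff $T$ has a periodic tiling.

*Proof.* ($\Leftarrow$) Let $\tau$ be a tiling, viewed on $Z^2$, with $Z$ finite if $\tau$ is periodic. Put $\hat\tau(z)=(\tau(z),\bar z)$. The set $W_z=\{\hat\tau(z+\delta)\mid\delta\in\{0,1\}^2\}$ is a $\bar z$-window. Define
$$\mathcal F_1(z)=\mathcal T(\bar z)\cup\{\{\hat\tau(z),*\}\},\qquad
\mathcal F_2(z)=\mathcal N(\bar z)\cup\{U\setminus W_z\}.$$
Each family has exactly one *marked* member, that is, one containing $*$. Removing $*$ from it gives an unmarked member of the same family.

We show that $P=P_1[\mathcal F_1]\,\|\,P_2[\mathcal F_2]\,\|\,C$ is bisimilar to $S_T$. Relate each state of $P$ reachable without $c$ to the state of $S_T$ obtained by reducing its counters modulo 2. Transitions other than $c$ match within this relation.

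In both systems, the first $c$ can occur only after a complete word $w(z,\delta)$, when $C$ has stopped and each of the other processes is ready or blank. It leads to a state $(\langle A,0\rangle,\langle B,0\rangle,r)$, whose bisimilarity class depends only on $A\cap B$. It remains to check that related states offer the same intersections.

Every pair of unmarked sets available in one system is available in the other. If exactly one of $A,B$ is marked, removing its mark leaves $A\cap B$ unchanged, so $P$ gains no new intersection in this way. Both can be marked precisely when both processes are ready. In $P$, their intersection is then
$$\{\hat\tau(z+\delta),*\}\cap(U\setminus W_z)=\{*\}.$$
This matches the transition added in Definition 6.2.

($\Rightarrow$) Suppose that $P_1\|P_2\|P_3\sim S_T$. For a state $s$ of any transition system, put
$$\mathrm{set}(s)=\{u_j\mid 0\le j\le k,\ c^jd\text{ is a trace of }s\}.$$
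For a system $X$ and a word $w$, let $X(w)$ be the family of all $\mathrm{set}(s)$ with $s$ reachable by $w$. Bisimilar systems have the same families $X(w)$.

Since $c$ and $d$ involve exactly processes 1 and 2, Lemma 3.1 gives
$$\mathrm{set}(p_1,p_2,p_3)=\mathrm{set}(p_1)\cap\mathrm{set}(p_2).$$
Applying the lemma again, we obtain
$$S_T(w)=P_1(w|_1)\sqcap P_2(w|_2)\quad\text{whenever }w|_3\text{ is a trace of }P_3.\tag{2}$$

For $z=(m,n)$, define
$$
\begin{aligned}
\mathcal A_z&=P_1(x_1^my_1^nf_1c), &\qquad \mathcal A'_z&=P_1(x_1^my_1^nf_1b_1c),\\
\mathcal B_z&=P_2(x_2^my_2^nf_2c), & \mathcal B'_z&=P_2(x_2^my_2^nf_2b_2c).
\end{aligned}
$$
Each $w(z,\delta)$ is a trace of $S_T$, hence of $P_3$. Apply (2) to $w(z,0)$ followed by $b_1b_2c$, by $b_2c$ and by $b_1c$, and then to $w(z,\delta)c$. This yields
$$\mathcal A'_z\sqcap\mathcal B'_z=\{U_0\},\qquad
\mathcal A_z\sqcap\mathcal B'_z=\mathcal T(\bar z),\qquad
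\mathcal A'_z\sqcap\mathcal B_z=\mathcal N(\bar z),\tag{3}$$
$$\mathcal A_{z+\delta}\sqcap\mathcal B_z=\bigl(\mathcal T(\bar z+\delta)\sqcap\mathcal N(\bar z)\bigr)\cup\{\{*\}\}.\tag{4}$$

By the first equation of (3), the families $\mathcal A'_z$ and $\mathcal B'_z$ are nonempty and all their members contain $U_0$. The other two equations then give $A\cap U_0\in\mathcal T(\bar z)$ for all $A\in\mathcal A_z$, and $B\cap U_0\in\mathcal N(\bar z)$ for all $B\in\mathcal B_z$.

By (4) with $\delta=0$, both $\mathcal A_z$ and $\mathcal B_z$ have a marked member. Choose the first one of each, in a fixed ordering of the subsets of $U$. They have the form
$$A_z=\{(\tau(z),\bar z),*\},\qquad B_z=U\setminus W_z,$$
for a tile $\tau(z)$ and a $\bar z$-window $W_z$.

The only marked set on the right of (4) is $\{*\}$. Hence $A_{z+\delta}\cap B_z=\{*\}$, which means that $(\tau(z+\delta),\bar z+\delta)\in W_z$ for all four $\delta$. A window has exactly one element of each parity, so $\tau$ tiles the square at $z$ correctly. Thus $\tau$ is a tiling.

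If $P_1$ is finite, the sequences of powers of its $x_1$-relation and its $y_1$-relation are eventually periodic. So $z\mapsto\mathcal A_z$ is eventually periodic. Since $\mathcal A_z$ determines $\tau(z)$, the same holds for $\tau$. ∎

**Theorem 6.4.** Synthesis of products over $\Sigma_{\mathrm{pr}}$ is undecidable, and so is its unrestricted variant.

*Proof.* The specification $S_T$ is computable from $T$. Apply Proposition 6.3 and Theorem 5.1. ∎

## 7 Asynchronous automata

The preceding reduction fails for asynchronous automata, since processes 1 and 2 can inspect each other's states when they perform $c$. We now use Lemma 3.3 and store the tiling in the squares and cubes formed by local actions.

We first replace tiles by constraints that are invariant under a group. Let $\mathfrak S$ be the group of permutations of $\{0,1,2\}$. By composition, it acts transitively on the injections from any fixed set of size at most two into $\{0,1,2\}$.

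**Definition 7.1 (Colouring systems).** A *colouring system* consists of

- a finite set $V$;
- a graph $(V,E_\pi)$ for each $\pi\in\mathbb Z_2^2$;
- sets $K^i_\epsilon\subseteq V$ for $i\in\{1,2\}$ and $\epsilon\in\mathbb Z_2$.

A *solution* assigns to each $z\in\mathbb N^2$ a proper colouring $\chi_z\colon V\to\{0,1,2\}$ of $(V,E_{\bar z})$, such that $\chi_z$ and $\chi_{z+e_i}$ agree on $K^i_{\bar z_i}$ for $i=1,2$.

Undecidability of colouring problems on periodic graphs goes back to Burr [3]. We need the following form.

**Lemma 7.2.** From a tile set $T$ one can compute a colouring system such that:

1. if $T$ has a (periodic) tiling, there is a (periodic) solution;
2. if there is an (eventually periodic) solution, $T$ has a (periodic) tiling.

*Proof.* We use the standard reduction from satisfiability to 3-colourability [6]. Given a Boolean formula, it produces a graph that contains a triangle $o_0,o_1,o_2$ and a vertex for each variable. An assignment of colours to these vertices with $o_j\mapsto j$ extends to a proper colouring iff the variables receive values in $\{0,1\}$ that satisfy the formula.

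Encode the side labels of $T$ by $\ell$ bits, and take four disjoint blocks $X^i_\epsilon$ of $\ell$ variables. Let $\varphi_\pi$ say that
$$X^1_{\pi_1},\quad X^1_{\pi_1+1},\quad X^2_{\pi_2},\quad X^2_{\pi_2+1}$$
encode the east, west, north and south sides of a tile of $T$. Build the graphs for the four formulas with the same triangle and the same variable vertices. Let $V$ be the union of their vertex sets, let $E_\pi$ be the edge set for $\varphi_\pi$, and put $K^i_\epsilon=X^i_\epsilon\cup\{o_0,o_1,o_2\}$.

The common side of the cells $z$ and $z+e_i$ is represented in both by the block $X^i_{\bar z_i}$. So a tiling gives a solution, by choosing one proper colouring for each tile and parity. This preserves periodicity.

Conversely, a solution colours the triangle in the same way in all cells. After one global permutation of colours, $o_j$ has colour $j$ everywhere. The blocks then describe a tiling, which is eventually periodic if the solution is. ∎

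Fix a colouring system. A *question* is a subset of $V$ of size one or two, and $Q$ is the set of questions. The *scope* of $q$ at parity $\pi$ is $q$ if $q$ is a singleton or an edge in $E_\pi$, and is empty otherwise. A question is *$(i,\epsilon)$-persistent* if it is $\{v\}$ for some $v\in K^i_\epsilon$.

In the frame below, processes 1 and 2 advance along the two axes. Each may stop and ask a question, whose answer is shown with permuted colours. Process 3 takes a single step, which we also call asking. It supplies a reference against which the permutations can be compared.

**Definition 7.3.** A state of the frame $F$ consists of

- a parity $\pi\in\mathbb Z_2^2$;
- the set $A\subseteq\{1,2,3\}$ of processes that have asked;
- a question $q_i$ for each $i\in A\cap\{1,2\}$, whose scope at $\pi$ we denote by $D_i$;
- a *display*, as in the following table, where $i\in\{1,2\}$.

| $A$ | Display |
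|---|---|
| $\emptyset$ or $\{3\}$ | none |
| $\{i\}$ | an injection $\alpha_i\colon D_i\to\{0,1,2\}$ |
| $\{i,3\}$ | $\rho_i\in\mathfrak S$ |
| $\{1,2\}$ | $\rho\in\mathfrak S$ and an injection $\beta\colon D_1\cap D_2\to\{0,1,2\}$ |
| $\{1,2,3\}$ | $\rho_1,\rho_2\in\mathfrak S$ |

The initial state has $\pi=(0,0)$ and $A=\emptyset$. A state has $a_i$-transitions only if $i\notin A$. They are of two kinds.

*Asking.* Process $i$ is added to $A$ and, if $i\ne3$, chooses any question $q_i$. The parity and the earlier questions are kept. The new display is arbitrary, except in these cases:

| Change of $A$ | Condition |
|---|---|
| $\{1\}\to\{1,2\}$ | $\beta=\alpha_1$ on $D_1\cap D_2$ |
| $\{2\}\to\{1,2\}$ | $\beta=\rho\alpha_2$ on $D_1\cap D_2$ |
| $\{1,2\}\to\{1,2,3\}$ | $\rho_1\rho_2^{-1}=\rho$ |
| $\{j,3\}\to\{1,2,3\}$ | $\rho_j$ is unchanged |

*Advancing* (for $i\in\{1,2\}$, with $j=3-i$). The parity becomes $\pi+e_i$, while $A$ and the questions are kept. If $j\in A$ and $q_j$ is $(i,\pi_i)$-persistent, the display is unchanged. Otherwise the new display is arbitrary.

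**Proposition 7.4.**

1. If the colouring system has a (periodic) solution, then $F$ has a (finite) cover.
2. If $F$ has a (finite) cover, then the colouring system has an (eventually periodic) solution.

*Proof.* 1. View the solution $\chi$ on $Z^2$, with $Z$ finite in the periodic case. For $i\in\{1,2\}$, the vertices of $G_i$ are the tuples
$$(m,\lambda)\quad\text{and}\quad(m,\lambda,q,\kappa),$$
where $m\in Z$, $\lambda\colon Q\to\mathfrak S$, $q\in Q$ and $\kappa\in\mathfrak S$. The root has $m=0$ and $\lambda$ constantly the identity. From $(m,\lambda)$ there are

- asking edges to every $(m,\lambda,q,\kappa)$;
- advancing edges to every $(m+1,\lambda')$ such that $\lambda'$ agrees with $\lambda$ on the $(i,m\bmod2)$-persistent questions.

There are no other edges, and we discard unreachable vertices. The graph $G_3$ consists of a root with one successor for each $\kappa\in\mathfrak S$.

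Consider a triple of vertices, and index the entries of each vertex by its process. The triple determines a position $z=(m_1,m_2)$, the set $A$ and the questions. For the processes in $A$, define
$$g_1=\kappa_1\,\lambda_2(q_1),\qquad g_2=\kappa_2\,\lambda_1(q_2),\qquad g_3=\kappa_3 .$$
Let $h$ send the triple to the state with parity $\bar z$, this set $A$ and these questions. Its display consists of the applicable items among
$$\alpha_i=g_i\chi_z|_{D_i},\qquad \rho_i=g_ig_3^{-1},\qquad \rho=g_1g_2^{-1},\qquad \beta=g_1\chi_z|_{D_1\cap D_2}.\tag{5}$$
The maps $\alpha_i$ and $\beta$ are injective because $\chi_z$ is proper. The roots are sent to the initial state. We check condition 2 of Definition 3.2 for each kind of step.

*Process $i$ asks.* Fix its question, if $i\neq3$. The position and the permutations $g_j$ of the processes already in $A$ do not change. The four conditions on asking therefore follow from (5).

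As $\kappa_i$ varies, $g_i$ ranges over $\mathfrak S$. Each permitted new display is determined by the old display and at most one free item:

- nothing, if the new set is $\{3\}$;
- $\alpha_i$, if the new set is $\{i\}$ with $i\neq3$;
- $\rho$, if the new set is $\{1,2\}$;
- $\rho_j$, if the new set is $\{j,3\}$;
- $\rho_i$, or $\rho_1$ when $i=3$, if the new set is $\{1,2,3\}$.

By (5), this item takes every possible value as $g_i$ varies. For $\alpha_i$ this uses transitivity of $\mathfrak S$. So we obtain exactly the asking transitions of $F$.

*Process $i$ advances.* Put $j=3-i$. If $j\notin A$, there is no display and nothing to check. Suppose that $j\in A$, so the display is $\alpha_j$ or $\rho_j$.

If $q_j=\{v\}$ is $(i,\bar z_i)$-persistent, then $\lambda_i(q_j)$ is unchanged, and hence so is $g_j$. Moreover, $\chi_{z+e_i}(v)=\chi_z(v)$. The display is therefore unchanged.

Otherwise the new value of $\lambda_i(q_j)$ is arbitrary. Then $g_j$ ranges over $\mathfrak S$, while $g_3$, if present, stays fixed. So the new display takes every possible value. In both cases we obtain exactly the advancing transitions of $F$.

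2\. Let $h$ be a cover. The *status* of process $i$ in a state of $F$ records whether $i\in A$, together with $\pi_i$ and $q_i$ where these are defined. Only $a_i$-transitions change it. Since all vertices are reachable from the roots, the status of $i$ in $h(p)$ depends only on the $i$-th coordinate of $p$. We may thus speak of the status of a vertex of $G_i$.

Let $i\in\{1,2\}$, and let $p$ be a vertex of $G_i$ that has not asked. By condition 2 of Definition 3.2, we can fix a successor $p^+$ that has not asked, and for each $q\in Q$ a successor $p[q]$ that has asked $q$. Whatever the other two coordinates are, $h$ maps the step to $p^+$ to an advancing transition, and the step to $p[q]$ to an asking transition.

Starting from the roots, iterate $p\mapsto p^+$ to obtain $p_0,p_1,\dots$ in $G_1$ and $p'_0,p'_1,\dots$ in $G_2$. Let $r_0$ be the root of $G_3$, and fix one successor $r_1$ of it.

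Fix $z=(m,n)$. All states considered in this cell have parity $\bar z$. For each question $q$, name the displays as follows.

| Triple | Display of its image |
|---|---|
| $(p_m[q],\,p'_n,\,r_0)$ | $\alpha_1^q$ |
| $(p_m[q],\,p'_n,\,r_1)$ | $\rho_1^q$ |
| $(p_m,\,p'_n[q],\,r_0)$ | $\alpha_2^q$ |
| $(p_m,\,p'_n[q],\,r_1)$ | $\rho_2^q$ |

Put $\gamma_i^q=(\rho_i^q)^{-1}\alpha_i^q$. This is an injection defined on the scope of $q$.

We claim that $\gamma_1^q$ and $\gamma_2^{q'}$ agree on the intersection $D$ of their domains, for all $q,q'\in Q$. Let $(\rho,\beta)$ be the display at $(p_m[q],p'_n[q'],r_0)$. The two asking transitions into this state give
$$\alpha_1^q=\beta=\rho\,\alpha_2^{q'}\quad\text{on }D.$$
Next consider $(p_m[q],p'_n[q'],r_1)$. The transitions into it by processes 1 and 2 show that its display is $(\rho_1^q,\rho_2^{q'})$. The transition by process 3 shows that $\rho=\rho_1^q(\rho_2^{q'})^{-1}$. Substituting this above proves the claim.

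We may therefore define
$$\chi_z(v)=\gamma_1^{\{v\}}(v)=\gamma_2^{\{v\}}(v).$$
Let $q\in E_{\bar z}$. By the claim, $\gamma_1^q(v)=\gamma_2^{\{v\}}(v)=\chi_z(v)$ for both $v\in q$. Since $\gamma_1^q$ is injective, $\chi_z$ is a proper colouring.

Let $v\in K^2_{\bar z_2}$. The step from $p'_n$ to $p'_{n+1}$ preserves $\alpha_1^{\{v\}}$ when the third coordinate is $r_0$, and preserves $\rho_1^{\{v\}}$ when it is $r_1$. Hence $\chi_{z+e_2}(v)=\chi_z(v)$. The symmetric argument with $\gamma_2^{\{v\}}$ gives $\chi_{z+e_1}(v)=\chi_z(v)$ for $v\in K^1_{\bar z_1}$. Thus $\chi$ is a solution.

Finally, $\chi_{(m,n)}$ depends only on the vertices $p_m$ and $p'_n$. If the cover is finite, both sequences are eventually periodic, being obtained by iterating a function on a finite set. Then $\chi$ is eventually periodic. ∎

**Theorem 7.5.** Synthesis of asynchronous automata over $\Sigma_{\mathrm{aa}}$ is undecidable, and so is its unrestricted variant.

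*Proof.* From $T$, compute the colouring system of Lemma 7.2, its frame $F$, and the specification $\widehat F$. By Lemma 3.3, Lemma 7.2 and Proposition 7.4, $\widehat F$ has an implementation iff $T$ has a tiling, and a finite implementation iff $T$ has a periodic tiling. Apply Theorem 5.1. ∎

**Corollary 7.6.** The following hold both for products over $\Sigma_{\mathrm{pr}}$ and for asynchronous automata over $\Sigma_{\mathrm{aa}}$.

1. Some specification has an implementation but no finite one.
2. No computable function of the specification bounds the size of a smallest finite implementation, when one exists.

*Proof.* For the first statement, apply the reductions to a tile set that has a tiling but no periodic one. For the second, such a bound would allow synthesis to be decided by exhaustive search, since bisimilarity of finite systems is decidable. ∎

**Example 7.7.** The implementations built from different solutions in Proposition 7.4 are all bisimilar, so path extension cannot tell them apart. Together with exchange and restriction, it recovers the colouring.

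Take a path to position $z$. Extend it by letting process 1 ask $\{v\}$, and then by a step of process 3. The two displays give $\rho_1^{-1}\alpha_1(v)=g_3\chi_z(v)$. On its own this says nothing, because $g_3$ is arbitrary.

Now exchange the last two steps and restrict the path. This removes the question but keeps $g_3$. Extend by letting process 1 ask $\{v'\}$, which shows a new $\rho_1$. Another exchange and restriction show the corresponding $\alpha_1$. We obtain $g_3\chi_z(v')$ for the same $g_3$, and so learn whether $v$ and $v'$ have the same colour. This is the kind of alternation on which the separating examples of [18] rest.
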